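\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cT}{{\cal T}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\Z}{{\bf Z}}
\newcommand{\vol}{{\rm vol}}

\begin{document}

\begin{center}
{\Large\bf Isoperimetry and Flux-Stabilized D-Branes\\[2mm] on Einstein Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}
\centerline{\bf abstract}
\vspace{3mm}
\noindent
D$m$-branes with $k$ units of fundamental string charge are studied in
$AdS_m\times X_m$ ($m=3,5$), where $X_m$ is an arbitrary compact Einstein
manifold carrying $N$ units of Ramond-Ramond flux. For every $0<k<N$ there
is a brane, wrapped on an isoperimetric hypersurface of $X_m$, whose energy
in every radial shell is the least among all Dirac-Born-Infeld
configurations with the same charge modulo $N$. The proof is nonlinear and
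uses neither isometries of $X_m$ nor supersymmetry. The tension is given
exactly by the isoperimetric profile of $X_m$. It is strictly concave in $k$
and is smallest for the round sphere, and for every $X_3$ it is found in
closed form. The general results extend to D$p$-brane throats on Ricci-flat
cones, $1\le p\le5$.

\section{Introduction}

A D-brane on a contractible cycle can be held open by background flux. This
was first understood for NS-NS flux \cite{bds}. Pawe{\l}czyk and Rey
\cite{pr} found the R-R counterpart: a D$m$-brane on a latitude
$S^{m-1}\subset S^m$, extended along the radial direction of $AdS_m$ and
carrying fundamental string charge. They checked its stability against
harmonic fluctuations, and they listed the nonlinear relation between its
charge and tension as an open problem.

Much has been learned since. The solutions exist in the D$p$-brane throats
with $p\le5$, where they saturate a BPS bound for rotationally symmetric
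profiles \cite{cpr}. On $S^5$, a bound for static, purely electric radial
deformations without that symmetry is given in \cite{grst}. The D5-brane is
dual to the half-BPS antisymmetric Wilson line \cite{wilson}, and its full
linear spectrum is known \cite{spectrum}. The $AdS_5$ factor may be replaced
by another Einstein space \cite{hartnoll}. Particular homogeneous
hypersurfaces of spheres and of ${\bf CP}^3$ have also been wrapped
\cite{kst,br}. In all these works the wrapped cycle is found from a
symmetric ansatz, and stability is argued from supersymmetry or from small
fluctuations. On a general internal space there is no such ansatz, and there
need not be any supersymmetry.

In this paper we treat the general case. Let $X=X_m$ be any closed,
connected, oriented Einstein manifold, normalized by ${\rm Ric}=(m-1)g_X$.
To a region $\Om\subset X$ we assign a normalized volume and area,
\begin{equation}\label{va}
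v(\Om)=\frac{|\Om|}{|X|},\qquad a(\Om)=\frac{|\p\Om|}{(m-1)|X|}.
\end{equation}
With $T_F=1/2\pi\alpha'$, we shall show that the least tension at string
charge $k$ is
\begin{equation}\label{tau}
T_k=NT_F\,\tau(k/N),\qquad
\tau(\nu)=\min_{\Om\subset X}\sqrt{(\nu-v(\Om))^2+a(\Om)^2}.
\end{equation}
A smooth static solution attains this value. No configuration of the same
charge modulo $N$ has less energy in any radial shell, whatever its shape,
topology, velocity or gauge field. As in \cite{pr}, we work throughout with
the classical abelian probe action at leading order in $\alpha'$.

In section 2 we construct the branes, derive sharp constraints on $\tau$,
and prove the energy bound. In section 3 we compute $\tau$ for every $X_3$.
Section 4 deals with $X_5$, where a round brane can pass the harmonic test
of \cite{pr} and still fail to have the least tension. Section 5 treats the
D$p$-brane throats, section 6 discusses fragmentation and the baryon vertex,
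and section 7 lists open problems.

\section{D$m$-brane in $AdS_m\times X_m$ (R-R)}

\subsection{Brane Configuration}

Let $m=3$ or $5$, and put $p=m-2$. The metric is
\begin{equation}\label{metric}
ds^2=U^2(-dt^2+d{\bf x}_p^2)+U^{-2}(dr^2+r^2g_X),\qquad U=r/L,
\end{equation}
times a spectator $T^4$ or $K3$ when $m=3$. The NS-NS two-form is zero. We
absorb $2\pi\alpha'$ into the world-volume field strength $F$, the dilaton
into the brane tension $\cT$, and the brane charge into the R-R potential
$C$. The action is then
\begin{equation}\label{action}
S=-\int\cT\sqrt{-\det(g+F)}+\int C\wedge e^F,\qquad
C=NT_F\,C_X\pm\cT\,U^{p+1}dt\wedge d^p{\bf x}.
\end{equation}
Here $C_X$ is a local potential for $\omega=\vol_X/|X|$. The sign of the
electric term will not matter. The supergravity equations and flux
quantization give
\begin{equation}\label{norm}
(m-1)\,|X|\;\cT\,(r/U)^{m-1}=NT_F .
\end{equation}
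In these coordinates a radial fundamental string has energy $T_F$ per unit
$r$.

Take a world-volume $\Sigma\times M$. Here $\Sigma$ is a timelike extremal
surface in the anti-de Sitter factor, for instance the $(t,r)$ plane, and
$M=\p\Om$ is a smooth hypersurface of $X$. Turn on
$F=\cos\theta\,\vol_\Sigma$ with constant $\theta\in(0,\pi)$. By
(\ref{norm}), the Lagrangian per unit area of $\Sigma$ is
\begin{equation}\label{lag}
{\cal L}=-NT_F\,(a\sin\theta-v\cos\theta).
\end{equation}

Let us check the full equations of motion. The matrix $g+F$ is block
diagonal, so only the diagonal blocks of $\delta(g+F)$ enter the first
variation of the DBI term. A variation of the gauge potential then gives a
total derivative. A displacement along the anti-de Sitter factor gives, at
each point of $M$, a constant multiple of the first variation of the area of
$\Sigma$, which is zero. In the Wess-Zumino term, the pull-back of $dC$
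vanishes. The electric part of $dC$ exerts no force, because that force is
an $(m+1)$-form with all its legs along $\Sigma$. What remains is a normal
displacement of $M$ in $X$, and it gives
\begin{equation}\label{cmc}
H=(m-1)\cot\theta ,
\end{equation}
where $H$ is the trace of the outward second fundamental form $K$ of $M$.

Thus every $M=\p\Om$ of constant mean curvature yields a solution. Its
string charge $k=N\nu$ is $T_F^{-1}\p{\cal L}/\p(\cos\theta)$, and its
tension is the Legendre transform of ${\cal L}$:
\begin{equation}\label{ct}
\nu=v+a\cot\theta,\qquad
\frac{T}{NT_F}=\frac{a}{\sin\theta}=\sqrt{(\nu-v)^2+a^2}.
\end{equation}
The argument is unchanged if $AdS_m$ is replaced by any Einstein space of
the same Ricci curvature. It therefore extends the result of
\cite{hartnoll} from $S^5$ to any $X_5$.

We now show that the minimum in (\ref{tau}) is such a solution. The minimum
is taken over sets of finite perimeter. It is attained, by $L^1$ compactness
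and lower semicontinuity of the perimeter, and we call a minimizer {\sl
optimal}. The function $\tau$ is 1-Lipschitz on $[0,1]$ and vanishes only at
the endpoints. Passing to complements gives $\tau(1-\nu)=\tau(\nu)$. A ball
of small radius $\epsilon$ has $v\sim\epsilon^m$ and
$a^2\sim\epsilon^{2m-2}\ll v$. Testing with such a ball and with its
complement, we get
\begin{equation}\label{binding}
0<\tau(\nu)<\min(\nu,1-\nu),\qquad 0<\nu<1 .
\end{equation}
Hence an optimal region has $0<v<1$. It clearly has the least perimeter
among regions of its volume. In a closed manifold of dimension at most
seven, the boundary of such a region is a smooth embedded hypersurface of
constant mean curvature \cite{morgan}.

Define $\theta\in(0,\pi)$ by $\nu-v=\tau\cos\theta$ and $a=\tau\sin\theta$.
Move $M$ outward by a small constant distance $z$, denote $d/dz$ by a dot,
and put $n=m-1$. The standard variation formulas read
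\begin{equation}\label{parallel}
\dot v=na,\qquad \dot a=\frac{1}{n|X|}\int_{M_z}H,\qquad
\ddot a=\frac{1}{n|X|}\int_{M_z}\left(H^2-|K|^2-n\right).
\end{equation}
Stationarity of $(\nu-v)^2+a^2$ at $z=0$ gives $Ha=n(\nu-v)$, which is
(\ref{cmc}). So for each $0<k<N$ there is a smooth static brane of charge
$k$ and tension (\ref{tau}).

\subsection{Charge-Tension Relation}

On the round sphere the isoperimetric regions are caps, and by (\ref{cmc})
the angular radius of the cap is $\theta$. With $b=|S^{m-1}|/(n|S^m|)$ we
have $a_S=b\sin^n\theta$ and $v_S=nb\int_0^\theta\sin^n$. Then (\ref{ct})
becomes
\begin{equation}\label{sphere}
\nu_S=(m-2)\,b\int_0^\theta\sin^{m-3}\vartheta\,d\vartheta,\qquad
\tau_S=b\sin^{m-2}\theta .
\end{equation}
These are the formulas of \cite{pr,cpr}. They define a function
$\tau_S(\nu)$ which obeys $\tau_S\tau_S''=-(1-\tau_S'^2)/(m-2)$.

We claim that on every $X$
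\begin{equation}\label{ode}
\tau\,\tau''\le-\frac{1-\tau'^2}{m-2}.
\end{equation}
Since $\tau$ may have corners, this is meant in the barrier sense: at each
$\nu\in(0,1)$, some smooth function touches $\tau$ from above and satisfies
(\ref{ode}) there. We adapt the parallel-surface argument used for
isoperimetric profiles in \cite{profile,mj}. For an optimal region and a
constant $\lambda$, put
\[
\psi(\epsilon)^2=\big(\nu+\epsilon-v(z)\big)^2+a(z)^2,\qquad
z=\lambda\epsilon .
\]
Then $\psi(\epsilon)\ge\tau(\nu+\epsilon)$, with equality at $\epsilon=0$,
and $\psi'(0)=\cos\theta$. At $z=0$, equations (\ref{cmc}),
(\ref{parallel}) and the inequality $|K|^2\ge H^2/n$ give
\[
(\nu-v)\,\ddot v=\dot a^2,\qquad
\ddot a\le na\left[(n-1)\cot^2\theta-1\right].
\]
With $\xi=\lambda na$, it follows that
\[
\psi\psi''+\cos^2\theta=(1-\xi)^2+\lambda^2a\ddot a
\le1-2\xi+\frac{n-1}{n\sin^2\theta}\,\xi^2 .
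\]
The choice $\xi=n\sin^2\theta/(n-1)$ yields
$\psi\psi''\le-\sin^2\theta/(n-1)$, which is (\ref{ode}).

In particular $\psi''(0)<0$, so $\tau$ minus a linear function can have no
interior local minimum. Hence {\sl $\tau$ is strictly concave}. Extend it to
the real line with period one. Then
\begin{equation}\label{subadd}
\tau(\nu_1+\nu_2)<\tau(\nu_1)+\tau(\nu_2),\qquad \nu_1,\nu_2\notin\Z .
\end{equation}
To see this, take $\nu_1,\nu_2\in(0,1)$. If $\nu_1+\nu_2\le1$, use strict
concavity and $\tau(0)=0$. Otherwise apply that case to $1-\nu_1$ and
$1-\nu_2$.

Two comparison theorems for ${\rm Ric}\ge m-1$ now bound $\tau$ from both
sides. The L\'evy-Gromov inequality says that $a(\Om)$ is at least the value
of $a$ for the cap in $S^m$ with the same $v$. Equality at some $0<v<1$
forces $X$ to be the round sphere \cite{lg}. In the other direction, every
volume in $X$ can be enclosed with no more area than a cap of the same
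unnormalized volume in $S^m$ \cite[Theorem 3.5]{mj}. Let $w=|X|/|S^m|\le1$.
Then
\begin{equation}\label{twosided}
\tau_S(\nu)\;\le\;\tau(\nu)\;\le\;w^{-1}\tau_S(w\nu),\qquad
0<\nu\le\tfrac12 ,
\end{equation}
and the first inequality is strict unless $X=S^m$.

The lower bound and its equality case follow by applying the L\'evy-Gromov
inequality to an optimal region. For the upper bound, choose
$\theta\le\pi/2$ with $\nu_S(\theta)=w\nu$. Since $v_S\le\nu_S$ for such
$\theta$, we have $v_S/w\le\frac12$. So $X$ contains a region with $v=v_S/w$
and $a\le a_S/w$, which we insert in (\ref{tau}).

\subsection{Stability}

Consider now an arbitrary state of the brane at a fixed time. It occupies a
smooth oriented $m$-manifold $B$ without boundary, immersed in space and not
necessarily connected. We assume that the part of $B$ in any shell
$0<r_1\le r\le r_2<\infty$ is compact. The velocity and the electric and
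magnetic fields are subject only to Gauss' law and to $\det(g+F)<0$. We
shall define the charge $k$ modulo $N$ of this state, and prove that its
energy in every shell obeys
\begin{equation}\label{main}
E(r_1,r_2)\;\ge\;NT_F\,\tau(k/N)\,(r_2-r_1).
\end{equation}
The radial brane on an optimal region saturates (\ref{main}). This is the
main result of the paper.

\paragraph{Energy density.}
At a point of $B$, use proper units, an orthonormal frame on $B$, and
world-volume coordinates in which the velocity $\beta$ is normal to $B$.
From here on $F$ denotes the antisymmetric $m\times m$ matrix of the
magnetic field, and $e$ denotes the electric field. The determinant under
the square root in (\ref{action}) equals
\[
\det(1+F)\left[1-|\beta|^2-e^T(1+F^TF)^{-1}e\right].
\]
Let $\cT P$ and $\cT D$ be the derivatives of the DBI Lagrangian with
respect to $\beta$ and $e$. Its Legendre transform is $\cT h$, where
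\begin{equation}\label{ham}
h^2=\det(1+F)+|D|^2+|FD|^2+|P|^2 .
\end{equation}
Wess-Zumino terms that are linear in $\beta$ or $e$ do not contribute to the
energy. The term containing $dt\wedge d^p{\bf x}$ does, and so
\begin{equation}\label{energy}
E=\int_BU\cT\,(h-Z),\qquad Z\,\vol_B=\pm\,U^pd^p{\bf x}\wedge F .
\end{equation}
The quantity $Z$ is the density of dissolved branes parallel to those that
source the background. It can lower the energy, and must be controlled.

\paragraph{A pointwise inequality.}
Let $x$ be the linear map that projects tangent vectors of $B$ onto the
${\bf x}$ directions, and $y$ the one that projects them onto the $(r,X)$
directions. In orthonormal frames $x^Tx+y^Ty\le1$. Put
$J=\sqrt{\det y^Ty}$. We claim that
\begin{equation}\label{point}
h\;\ge\;|Z|+\sqrt{|yD|^2+J^2}.
\end{equation}
This is a local bound of the kind familiar from BPS and calibration
arguments \cite{grst,calib}, but its proof needs no spinors.

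Diagonalize $x^Tx$, with eigenvalues $c_1^2,\dots,c_p^2,0,0$ and
$0\le c_i\le1$. Let $V$ be the plane of the last two eigenvectors, and split
$D=D_\perp+D_V$. Put $c=\min c_i$, $s^2=1-c^2$ and
$\Lambda=1+|D_\perp|^2$. Let $f$ be the component of $F$ in the plane $V$,
and let $W$ be the block of $F$ that maps $V^\perp$ to $V$. Since
$|Z|=|f|c_1\cdots c_p$ and $y^Ty\le1-x^Tx$, we have
\begin{equation}\label{upper}
|Z|\le c|f|,\qquad |yD|^2+J^2\le s^2\Lambda+|D_V|^2 .
\end{equation}
Next, $\det(1+F)\ge1+f^2+|W|^2$, where $|W|^2$ is the sum of the squared
entries. The $V$-component of $FD$ is $u+WD_\perp$, with $|u|=|f||D_V|$. By
the Cauchy-Schwarz inequality,
\[
|u|^2\le\big(|u+WD_\perp|+|W||D_\perp|\big)^2
\le\Lambda\big(|u+WD_\perp|^2+|W|^2\big).
\]
Inserting these two estimates in (\ref{ham}), we obtain
\begin{equation}\label{factor}
h^2\ge\big(\Lambda+|D_V|^2\big)\big(1+f^2/\Lambda\big).
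\end{equation}
The two factors are the squared lengths of the vectors
\[
\Big(c\sqrt\Lambda,\;\sqrt{s^2\Lambda+|D_V|^2}\Big)\qquad{\rm and}\qquad
\Big(|f|/\sqrt\Lambda,\;1\Big).
\]
Hence $h$ is at least their scalar product, and (\ref{upper}) gives
(\ref{point}).

\paragraph{Slicing.}
For almost every $r$, the slice $B_r$ of $B$ at radius $r$ is a closed
oriented $(m-1)$-manifold. Let $D_r$ be the component of $D$ along
$\nabla r/|\nabla r|$. Let $j$ be the Jacobian, in proper units, of the
projection $\pi_X:B_r\to X$. Keeping only the radial component of $yD$ gives
$U|yD|\ge|\nabla r||D_r|$. Keeping only those minors of $y$ that contain the
radial direction gives $UJ\ge|\nabla r|\,j$. The coarea formula and the
triangle inequality then turn (\ref{energy}) and (\ref{point}) into
\begin{equation}\label{sliced}
E(r_1,r_2)\ge\int_{r_1}^{r_2}dr
\left[\Big(\int_{B_r}\cT D_r\Big)^2+\Big(\int_{B_r}\cT j\Big)^2\right]^{1/2}.
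\end{equation}

The projected slice may fold and intersect itself, but it is an integral
cycle. By Myers' theorem $\pi_1(X)$ is finite, so
$H_{m-1}(X,\Z)=H^1(X,\Z)=0$ and this cycle bounds. An integral $m$-current
in $X$ is the same as an integer-valued function $\chi$ of bounded
variation. The mass of its boundary is the sum of the perimeters of the sets
$\Om_l=\{\chi\ge l\}$, $l\in\Z$ \cite[\S4.5]{federer}. The slice therefore
determines a function $\chi_r$, up to an additive integer. Define
\[
v(\chi)=\int_X\chi\,\omega,\qquad a(\chi)=\sum_la(\Om_l),\qquad
q(r)=\frac1{NT_F}\int_{B_r}\cT D_r .
\]
Cancellation between sheets can only decrease the mass. So (\ref{norm})
gives $\int_{B_r}\cT j\ge NT_F\,a(\chi_r)$.

With the orientation used in (\ref{lag}), Gauss' law on $B$ reads
$d(\cT\,{*D})+NT_F\,\pi_X^*\omega=0$. The part of $B$ between two slices
projects to the current $\chi_{r_2}-\chi_{r_1}$, up to an integer multiple
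of $X$. Integrating Gauss' law over this part shows that
\begin{equation}\label{charge}
\nu=k/N\equiv q(r)+v(\chi_r)\pmod 1
\end{equation}
does not depend on $r$. The same argument, applied to the gauge field
equation at fixed $r$, shows that it does not depend on time. This defines
the charge, in agreement with (\ref{ct}). Now (\ref{sliced}) implies
\begin{equation}\label{reduced}
E(r_1,r_2)\ge NT_F\int_{r_1}^{r_2}{\cal E}_\nu(\chi_r)\,dr,\qquad
{\cal E}_\nu(\chi)=\sqrt{{\rm dist}(\nu-v(\chi),\Z)^2+a(\chi)^2}.
\end{equation}

\paragraph{Reduction to one sheet.}
It remains to prove ${\cal E}_\nu(\chi)\ge\tau(\nu)$, and we may take
$0<\nu<1$. If $a(\chi)=0$, then $\chi$ is constant, and (\ref{binding})
gives strict inequality. Otherwise let $q\equiv\nu-v(\chi)$ have the least
absolute value. Discard the levels with $a_l=a(\Om_l)=0$, which are empty or
all of $X$. Share $q$ among the others by setting
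\[
q_l=q\,a_l/a(\chi),\qquad \nu_l=v(\Om_l)+q_l .
\]
The series $\sum_{l\ge1}\nu_l+\sum_{l\le0}(\nu_l-1)$ converges absolutely,
and its sum is $\nu$ modulo one.

If $0<\nu_l<1$, then $\sqrt{q_l^2+a_l^2}\ge\tau(\nu_l)$ by the definition of
$\tau$. If not, the same inequality holds strictly, because $a_l>0$ and
$|q_l|\ge{\rm dist}(\nu_l,\Z)\ge\tau(\nu_l)$. By (\ref{subadd}) and the
continuity of $\tau$,
\begin{equation}\label{levels}
{\cal E}_\nu(\chi)=\sum_l\sqrt{q_l^2+a_l^2}\;\ge\;\sum_l\tau(\nu_l)
\;\ge\;\tau(\nu).
\end{equation}
This completes the proof of (\ref{main}). Since (\ref{subadd}) is strict,
equality in (\ref{levels}) requires a single level, which is an optimal
region.

The bound also controls the shape of an excited brane. Call $\chi$ {\sl
$\epsilon$-far} if, after every integer shift, it is at $L^1$ distance at
least $\epsilon$ from the indicator function of every optimal region. For
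each $\epsilon>0$ there is a $\delta>0$ such that
${\cal E}_\nu\ge\tau(\nu)+\delta$ on all $\epsilon$-far functions. If there
were not, we could take an $\epsilon$-far sequence with
${\cal E}_\nu\to\tau(\nu)$, and shift it so that $0\le v<1$. Its variation is
bounded, so a subsequence converges in $L^1$. The limit gives equality in
(\ref{levels}), a contradiction.

Let $\Delta E$ be the supremum over all shells of
$E(r_1,r_2)-T_k(r_2-r_1)$. Then (\ref{reduced}) gives
\begin{equation}\label{lyap}
\big|\{r:\chi_r\mbox{ is $\epsilon$-far}\}\big|
\le\frac{\Delta E}{NT_F\,\delta}.
\end{equation}
The right side does not grow in a smooth evolution in which no energy enters
through $r=0$ or $r=\infty$. A slightly excited brane thus stays close to
the set of optimal shapes, except on a set of radii of small measure.

\section{D3-brane in $AdS_3\times X_3$ (R-R)}

Every $X_3$ is a quotient $S^3/\Gamma$ by a finite group acting freely. We
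can find $\tau$ for all of them without knowing their isoperimetric
profiles. The answer is
\begin{equation}\label{three}
T_k=\frac{N|\Gamma|}{\pi}\,T_F\,
\sin\frac{\pi\min(k,N-k)}{N|\Gamma|},
\end{equation}
and it is attained by a round two-sphere. For trivial $\Gamma$ this is
(\ref{sphere}), so let $|\Gamma|\ge2$.

Fix $0<\nu<1$. The optimal regions form a compact set in $L^1$, and we
choose one of least volume. Its boundary $M$ is connected. Otherwise we
could move two components with different constant normal speeds $\xi$,
keeping the volume fixed. The second variation of area would be
$-\int(|K|^2+2)\xi^2<0$, which is impossible for an isoperimetric region.

Let $\gamma$ be the genus of $M$. By the Gauss equation, $H^2-|K|^2+2$ is
twice the intrinsic curvature of $M_z$. The Gauss-Bonnet theorem turns
(\ref{parallel}) into
\[
\frac{d}{dz}\big[\dot a-2(\nu-v)\big]=\ddot a+4a=\frac{4\pi(1-\gamma)}{|X|}
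\]
for all small $z$. The bracket vanishes at $z=0$. We thus obtain the exact
formula
\begin{equation}\label{genus}
\frac{d}{dz}\big[(\nu-v)^2+a^2\big]=2a\big[\dot a-2(\nu-v)\big]
=\frac{8\pi(1-\gamma)}{|X|}\,a\,z .
\end{equation}
If $\gamma\ge2$, then $z=0$ is a strict local maximum, which contradicts
optimality. If $\gamma=1$, the regions with small $z<0$ are also optimal and
have smaller volume, which contradicts our choice. So $M$ is a sphere.

The preimage of $M$ in $S^3$ consists of $|\Gamma|$ disjoint congruent
spheres. A sphere of constant mean curvature in $S^3$ is round \cite{chern},
and disjoint congruent round spheres bound disjoint balls. Hence either
$\Om$ or its complement is an embedded geodesic ball.

If $\Om$ is the ball, its radius is $\theta$, and
\[
v=\frac{|\Gamma|}{\pi}(\theta-\sin\theta\cos\theta),\qquad
a=\frac{|\Gamma|}{\pi}\sin^2\theta .
\]
Then (\ref{ct}) gives $\tau=(|\Gamma|/\pi)\sin(\pi\nu/|\Gamma|)$. If the
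complement is the ball, the same holds with $1-\nu$ in place of $\nu$. So
$\tau$ is at least the smaller of these two values. The upper bound in
(\ref{twosided}), with $w=1/|\Gamma|$, is the reverse inequality. This
proves (\ref{three}).

The upper bound in (\ref{twosided}) is therefore saturated by every $X_3$.
For $|\Gamma|\ge2$ the tension has a corner at $k=N/2$, where the electric
field of the lightest brane jumps from $\cos(\pi/2|\Gamma|)$ to its
negative.

\section{D5-brane in $AdS_5\times X_5$ (R-R)}

\subsection{General Bounds}

For $m=5$, the lower bound in (\ref{twosided}) reads
\begin{equation}\label{five}
T_k\ge\frac{2N}{3\pi}\,T_F\sin^3\theta_k,\qquad
\theta_k-\sin\theta_k\cos\theta_k=\frac{\pi k}{N},
\end{equation}
with equality only for $S^5$. Among all the backgrounds $AdS_5\times X_5$,
the dual of ${\cal N}=4$ Yang-Mills theory thus has the lightest $k$-string.
The upper bound depends on $X_5$ only through $w$, which is the ratio of the
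${\cal N}=4$ central charge to that of the dual theory \cite{gubser}.

At small charge, the upper bound gives the leading binding energy on every
$X_5$. An optimal region has $v\le\nu+\tau<2\nu$. As $v\to0$, the least area
at volume $v$ in a closed manifold is asymptotic to its Euclidean value
\cite{bm}. Write $b'=2/(3\pi w)$ and $v=\frac45b'\epsilon^5$, so that the
least area is $a=(1+o(1))\,b'\epsilon^4$. Since $v^2=o(a^2)$,
\[
\tau^2-\nu^2=\min_\epsilon
\left[-\tfrac85\nu b'\epsilon^5+(1+o(1))\,b'^2\epsilon^8\right].
\]
To leading order the minimum is at $\epsilon^3=\nu/b'$, which gives
\begin{equation}\label{small}
\tau(\nu)=\nu\left[1-\frac3{10}\Big(\frac{3\pi w\nu}{2}\Big)^{2/3}
+o(\nu^{2/3})\right].
\end{equation}

\subsection{Two Examples}

Let $X=S^5/\Z_3$, where $\Z_3$ acts on $S^5\subset{\bf C}^3$ by a common
phase. Isoperimetric regions of small volume have small diameter \cite{mj}.
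They therefore lift to $S^5$ and are round balls. So the lightest brane is a
round $S^4$ when $\nu$ is small.

At $\nu=\frac12$ the round brane has $\theta-\sin\theta\cos\theta=\pi/6$,
which implies $\arcsin\frac45<\theta<\pi/3$. The injectivity radius of $X$
is $\pi/3$, so this brane is embedded. Its small fluctuations are exactly
those of the stable brane on $S^5$. Its tension, in units of $NT_F$, is
\[
\frac2\pi\sin^3\theta>\frac2\pi\Big(\frac45\Big)^3>0.325 .
\]
Compare it with the tubes $\{|z_2|^2+|z_3|^2<\sigma\}/\Z_3$. Their
boundaries are quotients of $S^1\times S^3$, a type of wrapping considered
for $S^5$ in \cite{kst}. They have $v=\sigma^2$ and
$a^2=\sigma^3(1-\sigma)$. Taking $\sigma=\frac23$ gives
\[
\tau(\tfrac12)\le\sqrt{11/108}<0.320 .
\]
Hence the lightest brane changes shape as $k$ grows, and near $k=N/2$ it is
not a round sphere. The harmonic analysis does not detect this.

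Next let $X=T^{1,1}$. It is the space of orthonormal pairs $(\eta,\zeta)$ in
${\bf R}^4$, with metric \cite{conifold}
\[
g_X=\tfrac13\big(|d\eta|^2+|d\zeta|^2\big)-\tfrac29(\eta\cdot d\zeta)^2 .
\]
The region $\Om=\{\eta_1>0\}$ has $v=\frac12$, and its boundary is
$S^2\times S^2$. By $SO(3)$ symmetry, the mean curvature of the boundary
depends only on $\zeta_1$. The isometry $\eta\to-\eta$ fixes $\zeta_1$ and
exchanges the two sides, so $H=0$. This is therefore an exact solution with
$k=N/2$.

The pair $(\eta_1,\zeta_1)$ is uniformly distributed in the unit disc, and
$|\nabla\eta_1|^2=\frac94\zeta_1^2+3(1-\eta_1^2-\zeta_1^2)$. The coarea
formula gives
$a=\frac1{4\pi}\int_{-1}^1(3-\frac34\zeta_1^2)^{1/2}d\zeta_1$. Together with
(\ref{five}), this yields
\begin{equation}\label{t11}
0.212\simeq\frac{2}{3\pi}\;<\;\tau(\tfrac12)\;\le\;
\frac{\sqrt3}{12}+\frac{3}{8\pi}\simeq0.264 .
\end{equation}

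\section{D$(8-p)$-brane in D$p$-Brane Throats (R-R)}

Place $N$ D$p$-branes, $1\le p\le5$, at the tip of the Ricci-flat cone over
$X_m$, where now $m=8-p$. In the near-horizon limit, (\ref{metric}),
(\ref{action}) and (\ref{norm}) hold with $U^4=(r/L)^{7-p}$ and
$\cT\propto U^{3-p}$. All the results of section 2 remain true, with
$\Sigma$ the $(t,r)$ plane. The geometric arguments used only $3\le m\le7$,
and the dilaton and the radius of $X$ entered only through the constant
combination (\ref{norm}).

The one change is in the electric coupling. For $p\le4$, the factor $F$ in
(\ref{energy}) is replaced by $F^{d}/d!$ with $d=4-p$. So only
(\ref{point}) needs a new proof, and $p=3$ has already been done.

For $p=5$ there is no electric coupling. Then $Z=0$, and (\ref{point})
follows from $h^2\ge1+|D|^2$.

For $p=4$, order the singular values of $x$ as $c_1\le\dots\le c_4$, and put
$s_i^2=1-c_i^2$. Then $|Z|=c_1c_2c_3c_4$, and the right side of
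(\ref{point}) is at most
\[
c_1c_2+s_1\sqrt{|D|^2+s_2^2}\;\le\;\sqrt{1+|D|^2}\;\le\;h .
\]

For $p=1,2$, let $V$ be spanned by $2d$ null eigenvectors of $x^Tx$. Bring
$F|_V$ to block form, with entries $f_i$ on planes $V_i$. Put
$f=\prod_if_i$ and $g_i=\prod_{l\ne i}f_l$. Let $W_i$ be the block of $F$
from $V^\perp$ to $V_i$, and let $D_i$ be the component of $D$ in $V_i$.

The determinant $\det(1+F)$ is the sum of the squared Pfaffians of all even
principal submatrices of $F$. We keep the empty index set, the set of all
indices in $V$, the sets obtained from it by omitting one plane, and the
sets obtained from it by replacing one index with an index outside $V$. This
gives
\[
\det(1+F)\ge1+f^2+\sum_ig_i^2\,(1+|W_i|^2).
\]
Set $\Lambda=1+|D_\perp|^2+\sum_ig_i^2$. The $V_i$-component of $FD$ is
$u_i+W_iD_\perp$ with $|u_i|=|f_i||D_i|$, and as before
\[
f^2|D_i|^2=g_i^2|u_i|^2\le
\Lambda\big(|u_i+W_iD_\perp|^2+g_i^2|W_i|^2\big).
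\]
Summing over $i$ gives (\ref{factor}) with the new $f$ and $\Lambda$. The
bounds (\ref{upper}) still hold, so (\ref{point}) follows.

\section{Fragmentation and Baryon Vertex}

We return to the questions raised in \cite{pr}. The first concerns the
failure of the tension to be proportional to the charge. By (\ref{charge}),
the charge has two parts. The part $q$ is carried by the electric
displacement and costs energy directly. The part $v$ is enclosed R-R flux,
and it costs only the area needed to enclose it. Equation (\ref{tau}) is the
best way to divide the charge between the two. Geometrically, $\tau(\nu)$ is
the distance in the $(v,a)$ plane from the point $(\nu,0)$ to the graph of
the isoperimetric profile.

Inequalities (\ref{binding}) and (\ref{subadd}) then show that the brane is
a strictly bound state on every $X$. Any splitting into branes and strings
of nonzero charges modulo $N$ raises the energy per unit $r$.

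Extra fundamental strings do not spoil (\ref{main}). Each string that
crosses a slice adds $\pm1/N$ to $q$, and at least $T_F$ to the energy per
unit $r$. Its endpoints on $B$, if it has any, enter Gauss' law so as to
keep (\ref{charge}) constant. The triangle inequality then gives
(\ref{reduced}) again.

The second question concerns the `lasso', in which the brane sweeps over the
whole internal space. This shifts $v(\chi)$ by an integer, which is the
known origin of charge conservation modulo $N$ \cite{witten,mms}. A brane
that ends at a finite radius has empty slices, so it must have $k\equiv0$.
This is the baryon vertex of \cite{witten}. What (\ref{main}) adds is that
no number of such sweeps, and no insertion of baryon vertices, can bring the
energy of any shell below that of the optimal brane.

\section{Open problems}

We have not identified the optimal regions at large charge for any $X_5$
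other than the sphere. In particular, we do not know whether the minimal
$S^2\times S^2\subset T^{1,1}$ is optimal, or at which charge the brane in
$S^5/\Z_3$ ceases to be round. Our bound does not include curvature
corrections, backreaction, or the non-abelian degrees of freedom of
coincident sheets. The D0-brane throat was left out because isoperimetric
hypersurfaces in eight dimensions can be singular. Finally, (\ref{ode}) and
(\ref{twosided}) constrain line defects in the dual gauge theories, and it
would be interesting to derive them in field theory.

\end{document}
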